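# Cyclic symmetry breaking in the diblock copolymer model: a short proof and a necessary exception

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Rizzi, Sander and Wanner [1] concerns the breaking of the symmetry $u(x)\mapsto -u(x+1/n)$ in the one-dimensional Ohta–Kawasaki equation. It states that nondegenerate symmetry-breaking points are pitchforks, and that they are characterized as regular zeros of an extended system. We give a short, self-contained proof of a sharp form of this theorem. The bifurcating branch is obtained by deforming the extended system itself, and its type by adding Fourier frequencies modulo $2n$.

One resonant case, possible only when $3\mid n$, has to be excluded from the pitchfork conclusion, because the published statement is false there. For every such $n$ we construct, without a computer, a point that satisfies all the hypotheses of [1] and is transcritical.

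## 1. Statement of the results

Fix $\sigma>0$, an integer $n\ge1$, and a smooth odd function $f$. The zero-mass Ohta–Kawasaki equilibria on $(0,1)$, with Neumann boundary conditions, are the zeros of

$$F(\lambda,u)=-u''''-\lambda\,(f(u))''-\lambda\sigma u,\qquad F:\mathbb R\times X\to Y .$$

We identify functions on $(0,1)$ with their even $2$-periodic extensions. With $e_k=\cos k\pi x$, the spaces are

$$X=\Big\{\sum_{k\ge1}a_ke_k:\sum k^4a_k^2<\infty\Big\},\qquad Y=\Big\{\sum_{k\ge1}a_ke_k:\sum k^{-4}a_k^2<\infty\Big\}.$$

Thus $X$ consists of the mean-zero $H^2$ functions with $u'(0)=u'(1)=0$, and $Y=H^{-2}$ is its dual under $\langle y,v\rangle=\int_0^1yv\,dx$. The map $F$ is smooth because $X$ embeds in $C[0,1]$.

**The symmetry.** Let $(Tu)(x)=-u(x+1/n)$. Call $k\in\mathbb Z$ a *frequency* of a function if $e^{ik\pi x}$ occurs in its Fourier series. The operator $T$ multiplies $e^{ik\pi x}$ by $e^{i\pi(k-n)/n}$. So a function is fixed by $T$ exactly when all its frequencies are $\equiv n\pmod{2n}$.

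For $0\le j\le n$, let $X_j\subset X$ and $Y_j\subset Y$ be the closed spans of the $e_k$ with $k\equiv\pm j\pmod{2n}$. Then $X=X_0\oplus\dots\oplus X_n$, and likewise for $Y$.

In [1], the subspaces $X_a,X_b,X_c$ are defined by the equations $Tu=u$, $(I+T+\dots+T^{n-1})u=0$ and $T^nu=-u$, respectively. Hence

$$X_a=X_n,\qquad X_b=\bigoplus_{j<n,\ n-j\text{ even}}X_j,\qquad X_c=\bigoplus_{n-j\text{ odd}}X_j .$$

(Remark 2.11 of [1] places all multiples of $n$ in $X_a$, but only the odd multiples belong there.) Put $Y_a=Y_n$. Since $f$ is odd, $F(\mathbb R\times X_a)\subset Y_a$.

**The extended system.** For $\ell\in X^*$ define

$$\mathcal F:\mathbb R\times X_a\times X\to\mathbb R\times Y_a\times Y,\qquad \mathcal F(\lambda,u,v)=\big(\ell v-1,\ F(\lambda,u),\ F_u(\lambda,u)v\big).$$

Derivatives of $F$ written without a base point are taken at $(\lambda_0,u_0)$. We put $L=F_u$, and write $N$ and $R$ for kernel and range.

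As in [1], a bifurcation is a *pitchfork* if the bifurcating branch is tangent to $\{\lambda_0\}\times X$. Otherwise it is *transcritical*.

**Theorem 1.** *Suppose that $u_0\in X_a$, $F(\lambda_0,u_0)=0$, and $L\varphi=0$ for some $\varphi\in X\setminus X_a$. Let $\ell\in X^*$ be any functional with $\ell\varphi=1$.*

*(a) If $N(L)=\mathbb R\varphi$, there is a unique $\xi\in X_a$ with $L\xi+F_\lambda=0$. The derivative $D\mathcal F(\lambda_0,u_0,\varphi)$ is invertible if and only if*

$$N(L)=\mathbb R\varphi\quad\text{and}\quad q:=F_{\lambda u}\varphi+F_{uu}[\varphi,\xi]\notin R(L).\tag{N}$$

*(b) If (N) holds, the zeros of $F$ near $(\lambda_0,u_0)$ form exactly two smooth curves. One is a graph $u=p(\lambda)\in X_a$. The other is*

$$s\mapsto\big(\lambda(s),\ p(\lambda(s))+s\,v(s)\big),\qquad \lambda(0)=\lambda_0,\quad v(0)=\varphi,$$

*and it lies outside $\mathbb R\times X_a$ for $s\neq0$.*

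*(c) If (N) holds, then $\varphi\in X_j$ for a single $j$ with $0\le j<n$.*

- *If $n\ne3j$, the bifurcation is a pitchfork. This is always the case when $3\nmid n$ or $\varphi\in X_c$.*
- *If $n=3j$, it is a pitchfork if and only if $\int_0^1f''(u_0)\varphi^3\,dx=0$.*

**Theorem 2.** *Let $n=3j$ with $j\geq1$, and let $f(u)=u-u^3$. For every $\sigma<\frac9{10}j^2\pi^2$ sufficiently close to that value, there are $\lambda_0>0$, $u_0\in X_a$ and $\varphi\in X_b$ that satisfy the hypotheses of Theorem 1 and (N), and at which the bifurcation is transcritical.*

## 2. Previous results and what is new

Werner and Spence [2] characterized $\mathbb Z_2$-symmetry-breaking points by extended systems. Lessard, Sander and Wanner [3] applied this to the present equation, which covers the case $\varphi\in X_c$.

The main result of [1] has two halves, both stated for $\varphi\in X_b\cup X_c$.

- Theorem 3.2 of [1] gives the existence and uniqueness of $\xi$, and asserts that (N) always implies a pitchfork.
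- Theorem 3.3 of [1] is the equivalence in Theorem 1(a).

The equation for $\xi$ in [1] has a projection onto $R(L)$ in front of $F_\lambda$. This makes no difference, because $F_\lambda\in R(L)$. The development in [1] consists of seven lemmas, two propositions including a Lyapunov–Schmidt reduction, and the two main proofs, which import computations from [3].

The simplest previous treatment I know is that of Breden, Sander and Wanner [4]. They replace the symmetry by an abstract invariant subspace. They show that (N) gives a pitchfork if $F_{uu}[\varphi,\varphi]\in R(L)$, and a transcritical bifurcation otherwise [4, Theorem 2.4]. Their proof again uses a Lyapunov–Schmidt reduction, and takes the expansion of the reduced equation from [3]. The extended system is treated separately afterwards. For the present equation, [4, §2.1] repeats the claim that zero mass and odd $f$ make $F_{uu}[\varphi,\varphi]\in R(L)$ automatic.

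**The gap in [1].** The proof of [1, Theorem 3.2] uses $F(\lambda,-u)=-F(\lambda,u)$ to conclude that the Lyapunov–Schmidt map satisfies $W(\lambda,-v)=-W(\lambda,v)$. But $W(\lambda_0,0)=u_0$, so this identity would force $u_0=0$. The map $u\mapsto-u$ relates a neighbourhood of $u_0$ to a neighbourhood of $-u_0$, where the local uniqueness of $W$ says nothing.

**What is new.**

1. *A simpler proof.* Both halves of the theorem come from one triangular linear system, because the extended system is the zero-amplitude limit of the equation for the bifurcating branch. There is no Lyapunov–Schmidt reduction and no reduced equation to expand. We use only Fourier series, the Fredholm alternative and the implicit function theorem. No bifurcation theorem, and no result of [1], [3] or [4], is assumed.
2. *The correct pitchfork statement.* Theorem 1 proves every assertion of [1, Theorems 3.2 and 3.3], under the same hypotheses, except the pitchfork conclusion when $n=3j$. In that case it gives a necessary and sufficient condition.
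3. *A counterexample.* Theorem 2 shows that the omitted assertion is false for every $n$ divisible by $3$. So the theorem cannot be proved as printed.

**Credit for ideas.** Dividing by the amplitude is the device of Crandall and Rabinowitz [5]. Van den Berg, Lessard and Queirolo [6] do this for Hopf bifurcations while keeping the base solution as an unknown. For hidden symmetries of Neumann problems, see [7]. The exceptional role of threefold symmetry is classical in generic dihedral bifurcation theory [8, Chapter XIII]. Theorem 2 produces a secondary bifurcation by splitting a double eigenvalue, an idea of Bauer, Keller and Reiss [9].

## 3. Proof of Theorem 1

The operator

$$Lv=-v''''-\lambda_0\,(f'(u_0)v)''-\lambda_0\sigma v$$

is a compact perturbation of the isomorphism $v\mapsto-v''''$, both as a map $X\to Y$ and as a map $X_a\to Y_a$. Both maps are therefore Fredholm of index zero.

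### Part (a): a triangular system

Write $D=D\mathcal F(\lambda_0,u_0,\varphi)$. We have $D(0,0,z)=(\ell z,0,Lz)$. If $D$ is invertible, then $\ell$ is injective on $N(L)$, so $N(L)=\mathbb R\varphi$. We may therefore assume $N(L)=\mathbb R\varphi$ in both directions of the equivalence.

Then $L$ maps $N(\ell)$ isomorphically onto the closed hyperplane $R(L)$. Since $\varphi\notin X_a$, the map $L:X_a\to Y_a$ is injective, hence bijective. As $F_\lambda\in Y_a$, this gives the unique $\xi$.

For $(\nu,y,z)\in\mathbb R\times X_a\times X$ we now have

$$D(\nu,\ \nu\xi+y,\ z)=\big(\ell z,\ \ Ly,\ \ \nu q+Lz+F_{uu}[\varphi,y]\big).\tag{1}$$

Set this equal to an arbitrary $(r,g,h)$. The first component says that $z=r\varphi+z_1$ with $z_1\in N(\ell)$. The second determines $y$ uniquely. The third becomes

$$\nu q+Lz_1=h-F_{uu}[\varphi,y].$$

This has a unique solution $(\nu,z_1)$ for every $h$ exactly when $q\notin R(L)$. ∎

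### Part (b): deforming the extended system

Since $L:X_a\to Y_a$ is invertible, the implicit function theorem shows that the nearby zeros of $F$ in $\mathbb R\times X_a$ form a smooth graph $u=p(\lambda)$. It satisfies $p'(\lambda_0)=\xi$.

For $s\in\mathbb R$ and $(\lambda,u,v)\in\mathbb R\times X_a\times X$, put

$$\mathcal F_s(\lambda,u,v)=\Big(\ell v-1,\ \ F(\lambda,u),\ \ \int_0^1F_u(\lambda,u+\theta sv)\,v\,d\theta\Big).$$

This map is smooth in all variables, and $\mathcal F_0=\mathcal F$. For $s\ne0$, its last component equals

$$\frac{F(\lambda,u+sv)-F(\lambda,u)}{s}.$$

By (a), $D$ is invertible. So for small $s$ the map $\mathcal F_s$ has a unique zero $(\lambda(s),u(s),v(s))$ near $(\lambda_0,u_0,\varphi)$, and this zero depends smoothly on $s$. It satisfies

$$u(s)=p(\lambda(s)),\qquad F\big(\lambda(s),\,u(s)+sv(s)\big)=0 .$$

Since $X_a$ is closed and $\varphi\notin X_a$, we have $v(s)\notin X_a$ for small $s$. Hence $u(s)+sv(s)\notin X_a$ for small $s\neq0$.

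To see that there are no other nearby zeros, suppose that $F(\lambda,p(\lambda)+y)=0$ with $0\ne y\in X$, and let $(\lambda,y)\to(\lambda_0,0)$. Subtracting $F(\lambda,p(\lambda))=0$ and using the continuity of $F_u$ gives $\|Ly\|=o(\|y\|)$. Put $s=\ell y$. Since $L$ is bounded below on $N(\ell)$,

$$\|y-s\varphi\|\le C\|Ly\|=o(\|y\|).$$

Thus eventually $s\ne0$, and $y/s\to\varphi$. So $(\lambda,p(\lambda),y/s)$ is the unique zero of $\mathcal F_s$ found above. ∎

### Part (c): adding frequencies

Differentiate the last component of $\mathcal F_s(\lambda(s),p(\lambda(s)),v(s))=0$ at $s=0$. By (1),

$$\lambda'(0)\,q+Lv'(0)+\tfrac12F_{uu}[\varphi,\varphi]=0.\tag{2}$$

Let $K$ be the inverse of $-d^2/dx^2$, so that $Ke_k=(k\pi)^{-2}e_k$. The form

$$\langle Lv,Kw\rangle=\int_0^1\big(-v'w'+\lambda_0f'(u_0)vw-\lambda_0\sigma\,vKw\big)\,dx$$

is symmetric in $v,w\in X$. Hence the nonzero functional $\langle\,\cdot\,,K\varphi\rangle$ vanishes on the hyperplane $R(L)$, and so it does not vanish at $q$.

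Apply this functional to (2). Since $F_{uu}[\varphi,\varphi]=-\lambda_0(f''(u_0)\varphi^2)''$, we obtain

$$\lambda'(0)=-\frac{\lambda_0}{2\langle q,K\varphi\rangle}\int_0^1f''(u_0)\,\varphi^3\,dx.\tag{3}$$

Here $\lambda_0\neq0$, because $L$ has a kernel. So the bifurcation is a pitchfork exactly when the integral vanishes.

It remains to look at frequencies. They add under multiplication, since the functions involved are $C^1$ and have absolutely convergent Fourier series.

If $u\in X_a$, then $f'(u)$ has period $1/n$, because $f'$ is even. Its frequencies are therefore $\equiv0\pmod{2n}$, and so

$$F_u(\lambda,u)X_j\subset Y_j\qquad(u\in X_a,\ 0\le j\le n).\tag{4}$$

By (4), each component of $\varphi$ in $X_0\oplus\dots\oplus X_n$ lies in $N(L)=\mathbb R\varphi$. Hence $\varphi$ lies in a single $X_j$, and $j<n$ because $\varphi\notin X_a$.

Since $f''$ is odd, $f''(u_0)$ is fixed by $T$, so its frequencies are $\equiv n\pmod{2n}$. Every frequency of $f''(u_0)\varphi^3$ is therefore congruent to

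$$n\pm j\quad\text{or}\quad n\pm3j\pmod{2n}.$$

For $0\le j<n$, none of these is $\equiv0$ unless $n=3j$. So if $n\ne3j$, the even function $f''(u_0)\varphi^3$ has mean zero, and (3) gives $\lambda'(0)=0$.

Finally, $n=3j$ implies that $3\mid n$ and that $n-j$ is even, so that $\varphi\notin X_c$. ∎

## 4. Proof of Theorem 2

This section is not needed for Theorem 1. We work near a point of the trivial branch at which $e_j$ and $e_{3j}$ lie in the kernel simultaneously.

**Rescaling.** Use $\tau=j\pi x$ as the space variable, and measure $\lambda$ and $\sigma$ in units of $j^2\pi^2$. Up to a constant factor, $F$ keeps its form. The basis functions become $c_m=\cos m\tau$ with $m\in\{1/j,2/j,\dots\}$. In particular $c_1=e_j\in X_j$ and $c_3=e_n\in X_a$.

The linearization at $u=0$ multiplies $c_m$ by

$$d_m=-m^4+\lambda(m^2-\sigma).$$

At $(\lambda,\sigma)=(10,\frac9{10})$ this equals $-(m^2-1)(m^2-9)$, which vanishes only for $m=1$ and $m=3$.

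Let $X'=X_0\oplus\dots\oplus X_{n-1}$, and define $Y'$ likewise. Let $\ell v$ be the $c_1$-coefficient of $v$. Let $U$ range over the elements of $X_a$ with $c_3$-coefficient $1$, and let $v$ range over the elements of $X'$ with $\ell v=1$. For $t\in\mathbb R$ put

$$\begin{aligned}
E_1&=-U''''-\lambda\,(U-tU^3)''-\lambda\sigma U\ \in Y_a,\\
E_2&=-v''''-\lambda\,(v-3tU^2v)''-\lambda\sigma v\ \in Y'.
\end{aligned}$$

The inclusion $E_2\in Y'$ holds as in (4), because $U^2$ has period $1/n$ in $x$. For $t>0$ and $u=\sqrt t\,U$ we have

$$F(\lambda,u)=\sqrt t\,E_1,\qquad F_u(\lambda,u)v=E_2.\tag{5}$$

**Step 1: solving $E_1=E_2=0$.** At $\sigma=\frac9{10}$ this system has the solution $(\lambda,t,U,v)=(10,0,c_3,c_1)$.

At this point, the derivative of $(E_1,E_2)$ in $(U,v)$ is diagonal, with entries $d_m$ for $m\ne1,3$. These entries are nonzero and asymptotic to $-m^4$. So this derivative is an isomorphism onto the subspace of $Y_a\times Y'$ on which the $c_3$- and $c_1$-coefficients vanish.

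For the two remaining coefficients, use

$$c_3^3=\tfrac34c_3+\tfrac14c_9,\qquad c_3^2c_1=\tfrac12c_1+\tfrac14c_5+\tfrac14c_7 .$$

The differentials of the $c_3$-coefficient of $E_1$ and the $c_1$-coefficient of $E_2$ are then, respectively,

$$\tfrac{81}{10}\,d\lambda-\tfrac{135}2\,dt-10\,d\sigma,\qquad \tfrac1{10}\,d\lambda-15\,dt-10\,d\sigma.\tag{6}$$

Their determinant with respect to $(\lambda,t)$ is $-\frac{459}4\neq0$, and the coefficient of $dt$ in the first is nonzero. Therefore:

- (i) the derivative of $(E_1,E_2)$ in $(\lambda,t,U,v)$ is invertible;
- (ii) the derivative of $E_1$ in $(t,U)$ is invertible.

By (i), the solution continues smoothly in $\sigma$. Both (i) and (ii) persist along it for $\sigma$ near $\frac9{10}$. Setting both expressions in (6) to zero gives

$$\frac{dt}{d\sigma}=-\frac{320}{459}\qquad\text{at }\sigma=\tfrac9{10}.$$

So $t>0$ for all $\sigma$ slightly below $\frac9{10}$. For such $\sigma$, put $\lambda_0=\lambda$, $u_0=\sqrt t\,U$ and $\varphi=v$. By (5), this triple is a zero of $\mathcal F$. Also $\varphi\notin X_a$, since $0\neq\varphi\in X'$.

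**Step 2: the hypotheses hold.** For $t>0$, the map $(t,U)\mapsto\sqrt t\,U$ is a diffeomorphism onto an open half-space of $X_a$. At a zero of $E_1$, the factor $\sqrt t$ in (5) merely rescales the derivative. So (i) and (ii) transfer to $D=D\mathcal F(\lambda_0,u_0,\varphi)$.

Decompose $X=\mathbb R\varphi\oplus(X'\cap N(\ell))\oplus X_a$. Then $D$ splits into three blocks:

- It sends $(0,0,\varphi)$ to $(1,0,0)$.
- By (i), it maps $\mathbb R\times X_a\times(X'\cap N(\ell))$ bijectively onto $\{0\}\times Y_a\times Y'$.
- For $z\in X_a$ it sends $(0,0,z)$ to $(0,0,Lz)$, and $L:X_a\to Y_a$ is bijective by (ii).

Hence $D$ is invertible, and (N) holds by Theorem 1(a). The $e_j$-coefficient of $\varphi$ is $1$, so Theorem 1(c) gives $\varphi\in X_j\subset X_b$.

**Step 3: the bifurcation is transcritical.** As $\sigma\uparrow\frac9{10}$, we have $U\to c_3$ and $\varphi\to c_1$ uniformly. Since $c_1^3=\frac34c_1+\frac14c_3$, the mean of $c_3c_1^3$ is $\frac18$. Therefore

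$$\int_0^1f''(u_0)\varphi^3\,dx=-6\sqrt t\int_0^1U\varphi^3\,dx=-\tfrac34\sqrt t\,\big(1+o(1)\big)\ne0 .$$

By (3), $\lambda'(0)\ne0$. By Theorem 1(b), there is no other bifurcating branch. ∎

## 5. Remarks

**Counterexamples exist for every $\sigma>0$.** The map $F$ is unchanged when $(f,\sigma,\lambda)$ is replaced by $(\gamma f,\gamma\sigma,\lambda/\gamma)$ with $\gamma>0$. So Theorem 2 gives a counterexample for any prescribed $\sigma>0$, with $f$ a positive multiple of $u-u^3$.

**The abstract version.** The proofs of (a), (b) and (2) use only the following facts:

- $F$ is a smooth map between Banach spaces;
- $F(\mathbb R\times X_a)\subset Y_a$ for closed subspaces $X_a$ and $Y_a$;
- $L:X\to Y$ and $L:X_a\to Y_a$ are Fredholm of index zero.

By (2), $\lambda'(0)=0$ exactly when $F_{uu}[\varphi,\varphi]\in R(L)$. The same argument therefore also proves [4, Theorem 2.4].

**Computer-assisted proofs.** Suppose a regular zero of $\mathcal F$ has been validated. A single nonzero cosine coefficient of $\varphi$, with wave number $k\not\equiv n\pmod{2n}$, then shows that $\varphi\notin X_a$ and determines $j$. If $n\ne3j$, nothing more is needed to certify a pitchfork.

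Among the examples pictured in [1], which have $\sigma=6$ and $f(u)=u-u^3$, only those with $n=3,6,9$ can be affected by the exception. Their type is not decided here.
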